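\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}

\begin{document}

\title[Large gaps in almost all short intervals]{Large gaps between the zeros of the Riemann zeta function in almost all short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove unconditionally that if $\psi\to\infty$, however slowly, then almost every interval $[t,t+\psi/\log t]$ contains a gap between consecutive critical zeros of $\zeta(s)$ which exceeds $2.0126$ times the average spacing. The constant $2$ is a barrier for the natural argument based on the Rudnick--Sarnak correlations. We pass it by showing that an amplified second moment of $\zeta(s)$ has its expected value on almost all such intervals.
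\end{abstract}

\maketitle

\section{Introduction}

Let $0<\gamma_1\le\gamma_2\le\cdots$ be the ordinates of the zeros of $\zeta(s)$ in the upper half plane. Near height $T$ their average spacing is $2\pi/L$, where $L=\log T$. Following Montgomery \cite{Mo}, one expects that on this scale they are distributed like the sine process of random matrix theory. In particular
\[
 \lambda=\limsup_{n\to\infty}\frac{(\gamma_{n+1}-\gamma_n)\log\gamma_n}{2\pi}
\]
should be infinite. The model also predicts where the large gaps lie. The sine process is ergodic, so a gap of any prescribed normalized size should occur in \emph{almost every} interval which contains a growing number of zeros.

This article is concerned with the second prediction. We call $\gamma$ a \emph{critical ordinate} if $\zeta(1/2+i\gamma)=0$. Without any hypothesis we prove the following.

\begin{theorem}\label{t1}
Let $0<c<\sqrt{875/216}=2.01269\ldots$. For $H\ge1$ let $\mathcal E(T,H)$ be the set of $t\in[T,2T]$ such that every open subinterval of $[t,t+H/L]$ of length $2\pi c/L$ contains a critical ordinate. Then
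\begin{equation}\label{exc}
 \limsup_{T\to\infty}\frac{\operatorname{meas}\mathcal E(T,H)}{T}\ll_c\frac1H .
\end{equation}
If $\psi(T)\to\infty$, then for all $t\in[T,2T]$ outside a set of measure $o(T)$ the interval $[t,t+\psi(T)/L]$ contains consecutive critical ordinates $\gamma<\gamma'$ with
\[
 \frac{(\gamma'-\gamma)\log\gamma}{2\pi}\ge c .
\]
\end{theorem}

On the Riemann hypothesis (RH) these are consecutive members of the full sequence $\gamma_n$. We have not been able to prove $\lambda=\infty$, and Theorem \ref{t1} does not improve the best lower bound for $\lambda$. What is new is that the large gaps are found almost everywhere, at the shortest scale on which this is expected. We know of no earlier theorem of this kind for large gaps. Its model is Selberg's theorem \cite{Se} that almost all such intervals contain at least one critical ordinate.

Earlier work produces large gaps somewhere in $[T,2T]$. On RH, Mueller \cite{Mu} obtained $\lambda>1.9$, and Montgomery and Odlyzko \cite{MO} obtained $\lambda>1.9799$. On the generalized Riemann hypothesis, Conrey, Ghosh, and Gonek \cite{CGG} reached $2.68$ and Ng \cite{Ng} reached $2.9125$, by weighting with $|\zeta|^2$ times an amplifier. Durkan and Pearce-Crump \cite{DP} recently proved $\lambda>3.638$ on RH, with a resonator indexed by fractions. For critical ordinates, Hall \cite{H1,H2} introduced an unconditional method based on Wirtinger's inequality and obtained the constant $2.63$. Bredberg \cite{Br} added an amplifier, and Bui and Milinovich \cite{BM} obtained $3.18$. A positive proportion of gaps larger than the average was found on RH in \cite{CGGGH}. Even a positive proportion leaves open the possibility that most short intervals contain no large gap.

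The constant $2$ has a special role in our problem. To control a statistic of the zeros on almost all intervals one computes its variance. The correlation theorem of Rudnick and Sarnak \cite{RS} requires Fourier support in $\sum|\xi_i|<2$. Squaring doubles the support, so the theorem gives the variance for support in $\sum|\xi_i|<1$. This amount of information cannot force a gap larger than $2$, even on RH and even if correlations of every order are used.

\begin{proposition}
There is a stationary point process of density one, all of whose gaps are at most $2$, with the following property. If $\hat g_1,\dots,\hat g_n$ are smooth and supported in intervals $[-r_i,r_i]$ with $\sum r_i<1$, then $\prod_{i}\sum_x g_i(x)$, where $x$ runs over the points, has the same expectation as for the sine process.
\end{proposition}

This is a simple counterpart, for large gaps, of the models of the Alternative Hypothesis in \cite{LR}. It is proved in Section \ref{bar}.

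We now state the mean value theorem from which Theorem \ref{t1} follows. Put $[n]=\log n/L$. Let $0<\theta<1/8$, let $Q$ be a smooth real function on $\R$ which vanishes on $[\theta,\infty)$, and put $P=-2Q'''$. Fix a real $\omega\in C_c^\infty(\R)$ which vanishes on $[1,\infty)$ and satisfies $\omega'''<0$ on $(0,1)$. For $\epsilon>0$ with $\theta+3\epsilon<1/8$ define
\[
 A(s)=\sum_{m,n\ge1}\frac{P([m]+[n])}{m^{s}n^{1-s}},\qquad
 M(s)=\sum_{a\ge1}\frac{\mu(a)\,\omega([a]/\epsilon)}{a^s},
\]
\[
 R(s)=A(s)M(s)^2M(1-s),\qquad
 f(t)=T^{it/2}\zeta(\tfrac12+it)R(\tfrac12+it).
\]
For $j=0,1$ we consider the local means
\[
 \M_j(t,H)=\frac1H\int_0^H\big|L^{-j}f^{(j)}(t+x/L)\big|^2\,dx .
\]
Their size is described by the entire function
\begin{equation}\label{Cdef}
 C(\sigma)=\frac1{\sigma^2}\int_0^{1/8}\sinh(\sigma x)
 \Big(e^{\sigma/2}K(\sigma,x)^2-e^{-\sigma/2}K(-\sigma,x)^2\Big)dx,
\end{equation}
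where
\[
 K(\sigma,x)=Q(x)-\sigma\int_0^\infty e^{-\sigma y}Q(x+y)\,dy .
\]

\begin{theorem}\label{t2}
There are constants $c_0,c_1\ge0$, depending on $Q,\omega,\epsilon$, such that for $j=0,1$ and every $H\ge1$
\begin{equation}\label{var}
 \limsup_{T\to\infty}\frac1T\int_T^{2T}|\M_j(t,H)-c_j|^2\,dt\ll_{Q,\omega,\epsilon}\frac1H .
\end{equation}
Moreover $\epsilon^9c_j\to\kappa\, C^{(2j)}(0)$ as $\epsilon\to0$, where $\kappa>0$ depends only on $\omega$.
\end{theorem}

The factor $A(s)$ is a sum over fractions, as in \cite{DP}, and it gives extra weight to places where the zeros are sparse. The three short mollifiers remove the small primes from $\zeta(s)A(s)$, which is what allows the variance to tend to zero. The arithmetic input is the twisted fourth moment of Bettin, Bui, Li, and Radziwi\l\l\ \cite{BBLR}. Expanding $|f|^4$ would produce twists nearly as long as $T^{1/2}$, whereas their theorem allows $T^{1/4}$. We avoid this by cutting $|f|^2$ into pieces and correlating each piece only with itself.

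\section{Theorem 2 implies Theorem 1}

We first evaluate \eqref{Cdef} for the function $Q(x)=(\vartheta-x)_+^{1/2}$, where $\vartheta=1/8$. With $D=\vartheta-x$ we have, for $0\le x\le\vartheta$,
\begin{align*}
 K(\sigma,x)&=D^{1/2}\Big(1-\frac23\sigma D+\frac4{15}\sigma^2D^2-\frac8{105}\sigma^3D^3+\cdots\Big),\\
 K(\sigma,x)^2&=D\Big(1-\frac43\sigma D+\frac{44}{45}\sigma^2D^2-\frac{32}{63}\sigma^3D^3+\cdots\Big).
\end{align*}
Hence, up to $O(\sigma^4)$, the function $C(\sigma)$ equals
\[
 2\int_0^\vartheta xD\Big(1+\frac{\sigma^2x^2}6\Big)
 \Big(\frac12-\frac{4D}3+\sigma^2\Big(\frac1{48}-\frac D6+\frac{22D^2}{45}-\frac{32D^3}{63}\Big)\Big)dx .
\]
Since $\int_0^\vartheta x^aD^b\,dx=\vartheta^{a+b+1}a!\,b!/(a+b+1)!$, it follows that
\begin{align*}
 C(0)&=\frac{\vartheta^3}3\Big(\frac12-\frac{2\vartheta}3\Big)=\frac{\vartheta^3}3\cdot\frac5{12},\\
 \frac{C''(0)}2&=\frac{\vartheta^3}3\Big(\frac1{48}-\frac{\vartheta}{12}+\frac{103\vartheta^2}{600}-\frac{13\vartheta^3}{105}\Big)=\frac{\vartheta^3}3\cdot\frac9{700}.
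\end{align*}
Thus $C(0)/(4C''(0))=875/216>c^2$.

Both $C(0)$ and $C''(0)$ are continuous quadratic forms in $Q\in L^2(0,1/8)$. There is therefore a real $Q\in C_c^\infty(0,1/8)$ with $4c^2C''(0)<C(0)$. By Theorem \ref{t2} we may fix $\epsilon$ so small that $4c^2c_1<c_0$. We then fix $0<\delta<1/2$ such that
\begin{equation}\label{margin}
 4c^2(c_1+\delta)<(1-\delta)(c_0-\delta).
\end{equation}

Put $g=2\pi c$. In proving \eqref{exc} we may assume that $H\ge2+2g/\delta$. Let $t\in\mathcal E(T,H)$ and list the critical ordinates in $[t,t+H/L]$. They are zeros of $f$. The first is less than $t+g/L$, the last is greater than $t+(H-g)/L$, and consecutive ones are at most $g/L$ apart. Wirtinger's inequality states that
\[
 \int_a^b|f|^2\le\Big(\frac{b-a}\pi\Big)^2\int_a^b|f'|^2\qquad\text{if }f(a)=f(b)=0 .
\]
Summing it over consecutive ordinates, as in \cite{H1}, we obtain
\[
 (H-2g)\,\M_0(t+g/L,H-2g)\le4c^2H\,\M_1(t,H).
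\]
As $H-2g\ge(1-\delta)H$, the inequality \eqref{margin} shows that
\[
 \M_0(t+g/L,H-2g)\le c_0-\delta\qquad\text{or}\qquad\M_1(t,H)\ge c_1+\delta .
\]
By \eqref{var} and Chebyshev's inequality, each alternative holds on a subset of $[T,2T]$ of measure $O(T/H)+o(T)$. This proves \eqref{exc}.

For the last assertion, divide $[t,t+\psi(T)/L]$ into three equal parts. Since $H$ in \eqref{exc} is arbitrary, for almost all $t$ the middle part contains an open interval of length $2\pi c/L$ free of critical ordinates. By Selberg's theorem \cite{Se}, quoted in the introduction, for almost all $t$ each outer part contains a critical ordinate. Since $\log\gamma\ge L$ for $\gamma\ge T$, Theorem \ref{t1} follows.

\section{Notation and definitions}

From now on $s=1/2+it$. For a fixed $\Phi\in C_c^\infty(0,\infty)$, with $\Phi\ge0$ and $\int\Phi=1$, we write
\[
 \E\,F=\frac1T\int F(t)\Phi(t/T)\,dt .
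\]
Let $d_r(n)$ be the coefficient of $n^{-s}$ in $\zeta(s)^r$. We need only $d_1=1$ and $d_{-1}=\mu$.

Let $I=I_+\cup I_-$ be a partition of a finite set. Suppose we are given signs $e_i=\pm1$, complex shifts $\eta_i$ with $|\Re\eta_i|\le6$, and a weight $W\in C_c^\infty(\R^I)$. To these we attach the polynomial
\begin{equation}\label{Udef}
 U(t)=\sum_{(n_i)\in\mathbb N^I}W\big(([n_i])_{i\in I}\big)
 \prod_{i\in I_+}\frac{d_{e_i}(n_i)}{n_i^{s+\eta_i/L}}
 \prod_{i\in I_-}\frac{d_{e_i}(n_i)}{n_i^{1-s+\eta_i/L}} .
\end{equation}
We say that $U$ has \emph{type $k$} if $\sum_{I_+}e_i=\sum_{I_-}e_i=-k$. We say that it is \emph{short} if $W$ is supported in $\prod_i(-\infty,\ell_i]$, where $\ell_i\ge0$, $\sum_{I_+}\ell_i<1/4$ and $\sum_{I_-}\ell_i<1/4$.

Put $\widetilde W(v)=(2\pi)^{-|I|}\int W(x)e^{v\cdot x}dx$. Then
\begin{equation}\label{inv}
 W(x)=\int\widetilde W(v)e^{-v\cdot x}\,dv,
\end{equation}
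where $dv$ is Lebesgue measure on a product of fixed vertical lines with $\Re v_i\ge20$. On such lines $\widetilde W$ decays faster than any power of $|v|$.

A \emph{signed multiset} $\X$ is a finite list of complex numbers $a$, each carrying a sign $e_a=\pm1$. Its \emph{charge} is $q(\X)=\sum e_a$. We write
\[
 \Pi(\X,\Y)=\prod_{a\in\X}\prod_{b\in\Y}(a+b)^{-e_ae_b}.
\]

Let $k\in\{1,2\}$, and let $X=\{\alpha_1,\dots,\alpha_k\}$ and $Y=\{\beta_1,\dots,\beta_k\}$ be lists of complex numbers with real parts in $[-6,6]$. We call them \emph{separated} if the $2k$ numbers $\alpha_i,-\beta_i$ are at mutual distances at least $1$. A \emph{swap} is a pair $S\subset X$, $S'\subset Y$ with $|S|=|S'|$, possibly empty. It produces
\[
 X^*=(X\setminus S)\cup(-S'),\qquad Y^*=(Y\setminus S')\cup(-S),\qquad
 \varsigma=\sum_{\alpha\in S}\alpha+\sum_{\beta\in S'}\beta .
\]
There are two swaps when $k=1$ and six when $k=2$. If $X,Y$ are separated, then $|\alpha+\beta|\ge1$ for all $\alpha\in X^*$ and $\beta\in Y^*$.

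Finally, given $U$, we form the signed multisets
\begin{equation}\label{XY}
 \X=X\cup\{v_i+\eta_i:i\in I_+\},\qquad \Y=Y\cup\{v_i+\eta_i:i\in I_-\}.
\end{equation}
The elements of $X$ and $Y$ have sign $+1$, and $v_i+\eta_i$ has sign $e_i$. Every sum $a+b$ which involves some $v_i$ has real part at least $8$. We define
\[
 \mathcal I(X,Y)=\int\widetilde W(v)\,\Pi(\X,\Y)\,dv .
\]

\section{Initial reductions}\label{red}

Here we reduce \eqref{var} to three mean value estimates. Until Section \ref{const} the data $Q,\omega,\epsilon$ are fixed and implied constants may depend on them. Let
\[
 G(t;z,w)=e^{(z+w)/2}\,\zeta\Big(s+\frac zL\Big)\zeta\Big(1-s+\frac wL\Big)R\Big(s+\frac zL\Big)R\Big(1-s+\frac wL\Big).
\]
Since $R$ has real coefficients, Cauchy's formula gives, for $j=0,1$,
\begin{equation}\label{cauchy}
 |L^{-j}f^{(j)}(t)|^2=\frac1{(2\pi i)^2}\oint_{|z|=1}\oint_{|w|=2}G(t;z,w)\frac{dw\,dz}{(zw)^{j+1}} .
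\end{equation}
All estimates below are uniform for $z,w$ on these circles.

The product $R(s+z/L)R(1-s+w/L)$ is a polynomial \eqref{Udef} in ten variables. Their signs and shifts are as follows.
\begin{equation}\label{table}
\begin{array}{c|cc|cc}
 &\text{signs in }I_+&\text{shift}&\text{signs in }I_-&\text{shift}\\ \hline
 R(s+z/L)&+,-,-&z&+,-&-z\\
 R(1-s+w/L)&+,-&-w&+,-,-&w
\end{array}
\end{equation}
Thus it has type $1$. Its weight $W$ is the product of six factors $\omega(x_i/\epsilon)$ and two factors
\[
 W_0(x,x')=P(x+x')\chi(x)\chi(x'),
\]
where $\chi$ is a smooth function equal to $1$ on $[0,\infty)$ and to $0$ on $(-\infty,-1]$.

On the part of its support where all $x_i\ge0$ we have $\sum x_i\le2(\theta+3\epsilon)<1/4$. Cover this compact set by finitely many small cubes and take a smooth partition of unity. We obtain $W=\sum_\nu W_\nu$ on $[0,\infty)^{10}$, where $\nu$ runs over a finite set of positive integers and each $W_\nu$ is supported in a set $\prod_i(-\infty,\ell_i]$ with $\ell_i\ge0$ and
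\begin{equation}\label{total}
 \sum_{i\in I}\ell_i<\frac14 .
\end{equation}
Accordingly $G=\sum_\nu G_\nu$, where
\[
 G_\nu(t)=e^{(z+w)/2}\zeta(s+z/L)\zeta(1-s+w/L)U_\nu(t).
\]
Conjugation interchanges $I_+$ and $I_-$. Hence, by \eqref{total}, for every real $x$
\begin{equation}\label{key}
 U_\nu(t+x/L)\overline{U_\nu(t)}\quad\text{is a short polynomial of type }2 .
\end{equation}
This need not hold for a product of two different pieces.

We shall find numbers $m_\nu=m_\nu(z,w)\ll1$, independent of $T$ and $\Phi$, such that
\begin{align}
 \E\,G_\nu&=m_\nu+o(1),\label{a}\\
 \E\,|G_\nu|^2&\ll1,\label{b}\\
 \E\,G_\nu(t+x/L)\overline{G_\nu(t)}&=|m_\nu|^2+O(x^{-2})+o(1)\qquad(4\le|x|\le H).\label{c}
\end{align}
Here $H$ is fixed, the implied constants do not depend on $H$, and the $o(1)$ is uniform in $x$.

These estimates imply \eqref{var}. Indeed, translating $t$ by at most $H/L$ changes $\Phi(t/T)$ by $O(H/T)$. By \eqref{b}, applied with a wider weight, this changes each of the means above by $o(1)$. We use \eqref{a} and \eqref{c} when $|x-x'|\ge4$, and \eqref{b} with Cauchy--Schwarz otherwise, to get
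\begin{align*}
 \E\,\Big|\frac1H\int_0^H\big(G_\nu(t+x/L)-m_\nu\big)dx\Big|^2
 &\ll\frac1{H^2}\int_0^H\!\!\int_0^H\frac{dx\,dx'}{1+(x-x')^2}+o(1)\\
 &\ll\frac1H+o(1).
\end{align*}
Take $\Phi\gg1$ on $[1,2]$ and apply Minkowski's inequality to the sum over $\nu$ and to the integral \eqref{cauchy}. This gives \eqref{var} with
\begin{equation}\label{cj}
 c_j=\frac1{(2\pi i)^2}\oint_{|z|=1}\oint_{|w|=2}m(z,w)\frac{dw\,dz}{(zw)^{j+1}},\qquad m=\sum_\nu m_\nu .
\end{equation}
By \eqref{cauchy} and \eqref{a}, $c_j$ is the limit of $\E|L^{-j}f^{(j)}|^2$, so $c_j\ge0$.

\section{Lemmas}

The first lemma records the known twisted moments. For a list $X=\{\alpha_i\}$ of small shifts let $\tau_X(n)$ be the coefficient of $n^{-s}$ in $\prod\zeta(s+\alpha_i)$. Let $Z_{h,h'}(X,Y)$ be the continuation of
\[
 \sum_{hn=h'n'}\frac{\tau_X(n)\tau_Y(n')}{hn}.
\]
Explicitly, $Z_{h,h'}(X,Y)$ is $\prod_{\alpha\in X,\beta\in Y}\zeta(1+\alpha+\beta)$ times the absolutely convergent product
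\[
 \prod_p\bigg(\prod_{\alpha,\beta}\big(1-p^{-1-\alpha-\beta}\big)
 \sum_{\substack{l,l'\ge0\\ l+\operatorname{ord}_ph=l'+\operatorname{ord}_ph'}}
 \frac{\tau_X(p^l)\tau_Y(p^{l'})}{p^{\,l+\operatorname{ord}_ph}}\bigg).
\]
We abbreviate
\[
 \zeta_{X,Y}(t)=\prod_{\alpha\in X}\zeta(s+\alpha/L)\prod_{\beta\in Y}\zeta(1-s+\beta/L).
\]

\begin{lemma}\label{l1}
Let $k\in\{1,2\}$ and $\ell<1/4$. Let $X,Y$ be bounded separated lists of size $k$, and let $a_h,b_h$ be bounded by a fixed power of the divisor function. Then
\begin{multline*}
 \E\Big(\zeta_{X,Y}(t)\sum_{h\le T^\ell}\frac{a_h}{h^s}\sum_{h'\le T^\ell}\frac{b_{h'}}{h'^{\,1-s}}\Big)\\
 =\sum_{\mathrm{swaps}}\E\Big(\Big(\frac t{2\pi}\Big)^{-\varsigma/L}\Big)
 \sum_{h,h'\le T^\ell}a_hb_{h'}Z_{h,h'}\Big(\frac{X^*}L,\frac{Y^*}L\Big)+O(T^{-\delta})
\end{multline*}
for some $\delta=\delta(\ell)>0$, uniformly in the shifts and the coefficients.
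\end{lemma}

For $k=1$ this is the shifted form of the theorem of Balasubramanian, Conrey, and Heath-Brown \cite{BCH}, which holds for $\ell<1/2$; see \cite{PR,Y}. For $k=2$ it is the twisted fourth moment theorem of \cite{BBLR}, which extends that of Hughes and Young \cite{HY}. Before division by $T$, the error term in \cite{BBLR} is $O(T^{1/2+2\ell+o(1)}+T^{3/4+\ell+o(1)})$. A general $\Phi$ is reduced to one with dyadic support by a partition of unity.

Next we evaluate the main terms for our polynomials. The use of \eqref{inv} for this purpose is familiar from the smooth form of Selberg's sieve; see \cite{GT}.

\begin{lemma}\label{l2}
Let $k\in\{1,2\}$, let $U$ be a short polynomial of type $k$ with a fixed weight, and let $X,Y$ be separated lists of size $k$. Then
\[
 \E\,\zeta_{X,Y}U=\sum_{\mathrm{swaps}}e^{-\varsigma}\,\mathcal I(X^*,Y^*)+o(1),
\]
uniformly when $X,Y$ and the $\eta_i$ are bounded. Moreover, whether or not $U$ is short, $\mathcal I(X^*,Y^*)$ is independent of the lines of integration and depends on $W$ only through its restriction to $[0,\infty)^I$.
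\end{lemma}

\begin{proof}
Insert the redundant conditions $n_i\le T^{\ell_i}$ into \eqref{Udef} and apply \eqref{inv}. For each $v$ the sum becomes a product of two Dirichlet polynomials. Since $\Re(v_i+\eta_i)>0$, Lemma \ref{l1} applies to them uniformly in $v$. Integrating over $v$ restores $W$, and gives
\[
 \E\,\zeta_{X,Y}U=\sum_{\mathrm{swaps}}\big(e^{-\varsigma}+O(L^{-1})\big)\Sigma(X^*,Y^*)+o(1),
\]
where, with $h=\prod_{I_+}n_i$ and $h'=\prod_{I_-}n_i$,
\[
 \Sigma(X,Y)=\sum_{(n_i)}W\big(([n_i])\big)\prod_{i\in I}\frac{d_{e_i}(n_i)}{n_i^{\eta_i/L}}\;Z_{h,h'}\Big(\frac XL,\frac YL\Big).
\]
We show, without using shortness, that $\Sigma(X,Y)=\mathcal I(X,Y)+o(1)$ whenever all $|\alpha+\beta|\ge1$. This proves both assertions.

A second application of \eqref{inv} gives $\Sigma(X,Y)=\int\widetilde W(v)\mathcal D(v)\,dv$, where
\[
 \mathcal D(v)=\sum_{(n_i)}\prod_{i\in I}\frac{d_{e_i}(n_i)}{n_i^{(v_i+\eta_i)/L}}\;Z_{h,h'}\Big(\frac XL,\frac YL\Big).
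\]
After the factors $\zeta(1+(\alpha+\beta)/L)$ are taken out, this series is an Euler product. In its $p$-factor, the term in which $p$ divides no $n_i$ is $1+O(p^{-3/2})$. The absolute values of the other terms sum to $O(p^{-1-8/L})$. So the series converges absolutely. With $\X,\Y$ as in \eqref{XY}, the $p$-factor equals $\mathcal D_p\prod_{\alpha,\beta}(1-p^{-1-(\alpha+\beta)/L})$, where
\begin{align*}
 \mathcal D_p&=\int_0^1\prod_{a\in\X}\Big(1-\frac{e^{2\pi i\phi}}{p^{1/2+a/L}}\Big)^{-e_a}
 \prod_{b\in\Y}\Big(1-\frac{e^{-2\pi i\phi}}{p^{1/2+b/L}}\Big)^{-e_b}d\phi\\
 &=1+\sum_{a,b}\frac{e_ae_b}{p^{1+(a+b)/L}}+O(p^{-3/2}).
\end{align*}
It follows that
\[
 \mathcal D(v)=\mathcal C(\X/L,\Y/L)\prod_{a\in\X}\prod_{b\in\Y}\zeta\Big(1+\frac{a+b}L\Big)^{e_ae_b},
\]
where $\mathcal C$ is an Euler product which is holomorphic and bounded when all its arguments have real part greater than $-1/10$.

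Since $U$ has type $k$, we have $q(\X)=q(\Y)=0$. Hence $\sum_{a,b}e_ae_b=0$, and $\mathcal D_p=1$ when all the arguments vanish. Thus $\mathcal C(0,0)=1$. For $|v|\le L^{1/2}$ we use $\zeta(1+y)=y^{-1}(1+O(|y|))$. The powers of $L$ cancel and we get
\[
 \mathcal D(v)=\Pi(\X,\Y)\big(1+O(L^{-1/2})\big).
\]
For $|v|>L^{1/2}$ each zeta factor is $O(L)$, and $\Pi(\X,\Y)\ll|v|^{O(1)}$. This range contributes $o(1)$ to both integrals, by the rapid decay of $\widetilde W$.
\end{proof}

The last lemma describes $\Pi$ when the shifts fall into two distant groups.

\begin{lemma}\label{l3}
Let $\X_1,\Y_1,\X_2,\Y_2$ be signed multisets of bounded size whose elements have modulus at most $N$. Let $x$ be real with $|x|\ge4N>0$. Then
\[
 \Pi\big((\X_1+ix)\cup\X_2,\,(\Y_1-ix)\cup\Y_2\big)=\Pi(\X_1,\Y_1)\,\Pi(\X_2,\Y_2)\,\Xi,
\]
where $\Xi$ has the following properties.

\noindent$(i)$ If all four charges are zero, then $\Xi=1+O(N^2/x^2)$.

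\noindent$(ii)$ If $q(\X_1)=q(\Y_2)=-q(\X_2)=-q(\Y_1)=\pm1$, then $\Xi\ll x^{-2}$.
\end{lemma}

\begin{proof}
We have $\Xi=\Pi(\X_1+ix,\Y_2)\,\Pi(\X_2,\Y_1-ix)$. By the Taylor expansion of the logarithm, the first factor is
\[
 (ix)^{-q(\X_1)q(\Y_2)}\exp\bigg(-\frac1{ix}\Big(q(\Y_2)\sum_{a\in\X_1}e_aa+q(\X_1)\sum_{b\in\Y_2}e_bb\Big)+O\Big(\frac{N^2}{x^2}\Big)\bigg).
\]
The second factor has the same form, with $\X_2,\Y_1,-x$ in place of $\X_1,\Y_2,x$. Both assertions follow.
\end{proof}

\section{Proof of Theorem 2}

It remains to establish \eqref{a}--\eqref{c} and to evaluate \eqref{cj}. Put $\sigma=z+w$, so that $1\le|\sigma|\le3$.

\subsection{The mean and the mean square}
The polynomial $U_\nu$ is short and has type $1$. Let $\mathcal I_\nu$ be the integral attached to it. Lemma \ref{l2} with $X=\{z\}$ and $Y=\{w\}$ gives \eqref{a}, with
\begin{equation}\label{mnu}
 m_\nu=e^{\sigma/2}\mathcal I_\nu(\{z\},\{w\})+e^{-\sigma/2}\mathcal I_\nu(\{-w\},\{-z\}).
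\end{equation}
This is bounded, since every denominator in $\Pi$ has modulus at least $1$.

For \eqref{b}, consider $\E\,\zeta_{X,Y}|U_\nu|^2$ as a function of $(\alpha_1,\alpha_2,\beta_1,\beta_2)$. It is holomorphic on the closed polydisc with radii $3,4,5,6$. On the torus with these radii the shifts are separated, so by \eqref{key} and Lemma \ref{l2} the function is $O(1)$ there. By the maximum principle it is also $O(1)$ at $(z,\bar w,w,\bar z)$. This is \eqref{b}.

\subsection{The covariance}
Let $4\le|x|\le H$. We have
\[
 G_\nu(t+x/L)\overline{G_\nu(t)}=e^{(\sigma+\bar\sigma)/2}\,\zeta_{X,Y}(t)\,U_\nu(t+x/L)\overline{U_\nu(t)}
\]
with
\[
 X=\{z+ix,\ \bar w\},\qquad Y=\{w-ix,\ \bar z\}.
\]
These lists are separated. By \eqref{key}, Lemma \ref{l2} applies and gives six terms.

Replacing $t$ by $t+x/L$ in $U_\nu$ adds $ix$ to the shifts in $I_+$ and $-ix$ to those in $I_-$. So in each of the six terms the signed multisets have the form
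\[
 (\X_1+ix)\cup\X_2,\qquad(\Y_1-ix)\cup\Y_2,
\]
where $\X_1,\Y_1,\X_2,\Y_2$ do not depend on $x$. Their elements have modulus at most $N=|v|+2$. The weight does not depend on $x$ either, and $e^{-\varsigma}\ll1$.

In the range $N>|x|/4$, both the full product $\Pi$ and $\Pi(\X_1,\Y_1)\Pi(\X_2,\Y_2)$ are $O(N^{O(1)})$, because all their denominators have modulus at least $1$. By rapid decay, this range contributes $O(x^{-2})$ to the integral of either. In the remaining range we use Lemma \ref{l3}. There are two kinds of swap.

Four swaps arise by choosing whether to exchange $z+ix$ with $w-ix$, and whether to exchange $\bar w$ with $\bar z$. All four charges are then zero. By Lemma \ref{l3}$(i)$ we may replace $\Xi$ by $1$, with an error $O(x^{-2})$ in the integral. The integral then factors into one over the variables of $U_\nu$ and one over those of $\overline{U_\nu}$, and $e^{-\varsigma}$ factors in the same way. The sum of these four terms is thus the product of the main terms which Lemma \ref{l2} gives for $\E\,G_\nu$ and $\E\,\overline{G_\nu}$, up to $O(x^{-2})$. That product is $|m_\nu|^2$.

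The other two swaps give
\[
 X^*=\{-\bar z,\ \bar w\},\qquad Y^*=\{w-ix,\ -z-ix\}
\]
and
\[
 X^*=\{z+ix,\ -w+ix\},\qquad Y^*=\{-\bar w,\ \bar z\}.
\]
The charges $(q(\X_1),q(\Y_1),q(\X_2),q(\Y_2))$ are $(-1,1,1,-1)$ in the first case and $(1,-1,-1,1)$ in the second. By Lemma \ref{l3}$(ii)$ both terms are $O(x^{-2})$. This proves \eqref{c}, and hence \eqref{var}.

\subsection{Evaluation of $c_0$ and $c_1$}\label{const}
We now let $\epsilon\to0$. Sum \eqref{mnu} over $\nu$ and use the last assertion of Lemma \ref{l2}. This gives
\begin{equation}\label{mtot}
 m(z,w)=e^{\sigma/2}\mathcal I(\{z\},\{w\})+e^{-\sigma/2}\mathcal I(\{-w\},\{-z\}),
\end{equation}
where $\mathcal I$ is formed with the product weight $W$ of Section \ref{red}.

By \eqref{table}, each of $I_+$ and $I_-$ contains three variables with sign $-1$. Write the corresponding variables of integration as $\xi_i/\epsilon$ and $\xi_i'/\epsilon$, for $1\le i\le3$, and take the lines $\Re\xi_i=\Re\xi_i'=20$. These variables are then integrated against $\prod\widetilde\omega(\xi_i)\widetilde\omega(\xi_i')$, which does not depend on $\epsilon$. They occur in eighteen factors of the numerator of $\Pi$ and in nine factors of its denominator. After multiplication by $\epsilon^9$, the contribution of these factors tends to
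\[
 \frac{\prod_i\xi_i^3\prod_l(\xi_l')^3}{\prod_{i,l}(\xi_i+\xi_l')},
\]
and it is bounded, uniformly in $\epsilon$, by a fixed polynomial in the moduli of the variables. To integrate the limit, write $(\xi_i+\xi_l')^{-1}=\int_0^\infty e^{-(\xi_i+\xi'_l)x_{il}}dx_{il}$ and use $\int\widetilde\omega(\xi)\xi^3e^{-\xi x}d\xi=-\omega'''(x)$. The result is
\[
 \kappa=\int_{[0,\infty)^9}\prod_{i=1}^3\omega'''\Big(\sum_lx_{il}\Big)\prod_{l=1}^3\omega'''\Big(\sum_ix_{il}\Big)\,dx ,
\]
which is positive by our choice of $\omega$.

Let $(u,v)$ and $(u',v')$ be the variables of integration belonging to the two copies of $W_0$. In the first term of \eqref{mtot}, the elements with sign $+1$ are
\[
 z,\ u+z,\ v'-w\quad\text{in }\X,\qquad\qquad w,\ u'+w,\ v-z\quad\text{in }\Y .
\]
By dominated convergence $\epsilon^9\mathcal I(\{z\},\{w\})$ tends, uniformly in $z$ and $w$, to
\begin{equation}\label{four}
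 \frac\kappa\sigma\int
 \frac{\widetilde W_0(u,v)}{(u+\sigma)v(u+v)}\cdot
 \frac{\widetilde W_0(u',v')}{(u'+\sigma)v'(u'+v')}\cdot
 \frac{du\,dv\,du'\,dv'}{(u+u'+\sigma)(v+v'-\sigma)} .
\end{equation}
We substitute
\[
 \frac1{(u+u'+\sigma)(v+v'-\sigma)}=\int_0^\infty\!\!\int_0^\infty e^{-(u+u'+\sigma)y_1-(v+v'-\sigma)y_2}\,dy_1\,dy_2 .
\]
Put $x=y_1+y_2$. Treating the remaining denominators in the same way, and recalling that $P=-2Q'''$, we find
\begin{align*}
 \int\frac{\widetilde W_0(u,v)e^{-uy_1-vy_2}}{(u+\sigma)v(u+v)}\,du\,dv
 &=\int_{[0,\infty)^3}e^{-\sigma x_1}P(x+x_1+x_2+2x_3)\,dx_1\,dx_2\,dx_3\\
 &=-\int_0^\infty e^{-\sigma x_1}Q'(x+x_1)\,dx_1=K(\sigma,x).
\end{align*}
Also $\int_0^xe^{-\sigma(2y_1-x)}dy_1=\sigma^{-1}\sinh(\sigma x)$. Therefore \eqref{four} equals
\[
 \frac\kappa{\sigma^2}\int_0^{1/8}\sinh(\sigma x)K(\sigma,x)^2\,dx .
\]

In the second term of \eqref{mtot}, the first elements $z$ of $\X$ and $w$ of $\Y$ are replaced by $-w$ and $-z$. In \eqref{four} this changes $\kappa/\sigma$ into $-\kappa/\sigma$, and changes $(u+\sigma)v$ and $(u'+\sigma)v'$ into $u(v-\sigma)$ and $u'(v'-\sigma)$. The same calculation shows that $\epsilon^9\mathcal I(\{-w\},\{-z\})$ tends to
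\[
 -\frac\kappa{\sigma^2}\int_0^{1/8}\sinh(\sigma x)K(-\sigma,x)^2\,dx .
\]
Comparing with \eqref{Cdef}, we see that $\epsilon^9m(z,w)\to\kappa\,C(z+w)$ uniformly on the two circles. By \eqref{cj},
\[
 \epsilon^9c_j\to\kappa\,\partial_z^j\partial_w^jC(z+w)\big|_{z=w=0}=\kappa\,C^{(2j)}(0)\qquad(j=0,1).
\]
This completes the proof of Theorem \ref{t2}.

\section{Proof of the Proposition}\label{bar}

We use the following known property of the sine process of density $\rho$; see \cite[\S4]{RS} and \cite{So}. Suppose that $\hat g_i$ is smooth and supported in $[-r_i,r_i]$, with $\sum r_i<2\rho$. Then the statistics $\sum_xg_i(x)$ have means $\rho\hat g_i(0)$. For distinct indices $i,l$ their joint cumulant is $\int|\xi|\hat g_i(\xi)\hat g_l(-\xi)\,d\xi$, and for three or more distinct indices it is zero. In particular only the means depend on $\rho$.

Take the union of a sine process of density $1/2$ and the lattice $2\mathbb Z+u$, where $u$ is independent of it and uniform on $[0,2]$. This process is stationary, has density one, and has no gap larger than $2$. By Poisson summation the lattice contributes
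\[
 \frac12\sum_{n\in\mathbb Z}\hat g_i(n/2)e^{\pi inu}
\]
to the $i$th statistic. This has mean $\frac12\hat g_i(0)$, and it is constant if $r_i<1/2$. When $\sum r_i<1$ at most one $r_i$ is as large as $1/2$, so the lattice contributes nothing to any joint cumulant with two or more distinct indices. Cumulants add for independent processes. Hence every subfamily of the $n$ statistics has the same joint cumulant as for the sine process of density one, and the expectations of the products agree.

\end{document}
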